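# A varying crossing exponent for percolation on a multifractal support

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a critical exponent of site percolation on the multifractal tiling $Q_{mf}$ varies with the section ratio $\rho$. For a self-affine placement of the cuts, with a self-dual rule at corners, the threshold is $1/2$. At the threshold, the probability of crossing in both directions decays as a power of the size, with an exponent between two constant multiples of $(1-\rho)^2$. In standard percolation this exponent is zero. The two shift exponents $\nu^e$ and $\nu^b$ are finite and equal. We also show, for further placements and with the original adjacency rule, that the exponent $\nu$ governing the fluctuations of the occupied area diverges as $\rho\to0$.

## 1 - Introduction

Planar lattices are expected to share their percolation exponents and their crossing laws. In particular, a large critical square is crossed with a probability that stays away from 0 and 1.

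Freitas, Corso and Lucena [1] reported an exception to universality. On the tiling $Q_{mf}$ of [2,3], their simulations gave an exponent $\nu$ that depends on the ratio $\rho=s/r$ and on the crossing criterion. They attributed this to anisotropy. Later claims of new classes on multifractal tilings are also numerical [4]. Rigorous results exist for hierarchical lattices [5], but we know of none for $Q_{mf}$.

The evidence in [1] uses the length $L=(r+s)^n$, although a column holds only $\ell=2^n$ blocks. This multiplies $\nu$ by $\log_2(r+s)$, and every value of $\nu^b$ in [1] is within 6% of $\frac43\log_2(r+s)$. A proof of non-universality must therefore not depend on that unit.

In this work we give such a proof, valid for every $\rho<1$. Each generation of staggered cuts adds about $(1-\rho)^2$ to the conformal aspect ratio of the sample. Crossing probabilities decay exponentially in that ratio, and hence as a power of $\ell$.

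Our percolation input is an orthogonality identity from [6]. For triangulations of bounded degree, crossing probabilities were compared with electrical resistance in [7], in line with questions of Benjamini [8]. Degrees in $Q_{mf}$ are unbounded, and much of our work goes into controlling them. Giving a tiling a conformal structure by gluing regular polygons follows Bowers and Stephenson [9].

## 2 - The multifractal support

### 2-1 The generating algorithm

Put $a=\rho/(1+\rho)$, $b=1-a$ and $\varepsilon=b-a$. One step cuts every block vertically in the proportion $a:b$, and then cuts both pieces horizontally in that proportion. After $n$ steps there are $4^n$ blocks.

The list of areas does not depend on which side of each cut gets the smaller share, but the adjacency does (compare [10]). We call this choice the *placement*, and consider three.

- **Copied.** The vertical cut is at $a$. The left piece is cut at height $a$ and the right piece at height $b$. Every block is treated in this way.
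- **Alternating.** The two pieces made by any cut are next cut in opposite senses, one at $a$ and one at $b$. Which piece gets $a$ is fixed once for each direction.
- **Folded.** The first step is as in the copied placement. Then $Q_n$ is formed by stretching $Q_{n-1}$ into each of the four rectangles, upside down in the two upper ones.

Reference [1] specifies its placement through a figure. A count of four-block corners suggests that the mean coordination number 5.436 of [3] belongs to the alternating placement; no proof below uses this. Except in Theorem 3, **we work with the folded placement**.

### 2-2 The percolation model

In the original rule, two blocks are adjacent if they share a segment. Where four blocks meet, **we also join one of the two diagonal pairs**, chosen in any fixed way. The resulting graph $G_n$ is a triangulated disc.

Give the blocks independent uniform labels $U_v\in[0,1]$, and call $v$ open if $U_v\le p$. Let $h(p)$ and $v(p)$ be the probabilities of open horizontal and vertical crossings. Let $R^e(p)$ and $R^b(p)$ be the probabilities of a crossing in either direction and in both. Let $\tau^e,\tau^b$ be the values of $p$ at which these events first occur, with means $p^e,p^b$. Planar duality gives

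$$h(p)+v(1-p)=1,\qquad R^e(p)+R^b(1-p)=1,\qquad p^e+p^b=1. \tag{1}$$

Fix $\rho_0>0$ and assume $\rho_0\le\rho<1$. The positive constants $c,C,d,\gamma$ and $\theta<1$ depend only on $\rho_0$. The values of $c,C,\theta$ may change from line to line.

### 2-3 The conformal picture

For $F\in W^{1,2}$, let $\mathcal E(F)$ be the sum of its Dirichlet integrals over the blocks, each block being first stretched to a unit square. Write $\mathcal E(F;S)$ for the part in a set $S$.

By the measurable Riemann mapping theorem [11], a corner-preserving map $Z_k:Q_k\to[0,A_k]\times[0,1]$ turns $\mathcal E$ into the usual Dirichlet integral. The least energy of a unit potential drop is $1/A_k$ from left to right and $A_k$ from bottom to top. A function rising by $2^{-k}$ across each column has energy 1, so $A_k\ge1$.

Group the columns of $Q_n$ into *$k$-strips* of $2^k$ consecutive columns. A $k$-strip is a stack of $N=2^{n-k}$ stretched copies of $Q_k$, each the mirror image of the next. Reflected copies of $Z_k$ give it a *flat chart* $(\xi,\eta)\in[0,A_k]\times[0,N]$. Its *seam* is the line between its two $(k-1)$-strips. Charts and functions are continued past the top and bottom by reflection.

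On a side of a column we use the true height $y$ and the row coordinate $t$. Both give each copy of $Q_k$ length 1. The coordinate $y$ is affine on each copy, while $t$ is affine on each block and gives it length $2^{-k}$. "Dyadic" refers to $t$. Halving a dyadic interval divides its $y$-length as $a:b$, $b:a$ or $1:1$. Hence, in one copy,

$$\sum_{|I|=2^{-j}}|y(I)|^2\le(a^2+b^2)^j. \tag{2}$$

By the folding, adjacent dyadic intervals of equal length have $y$-lengths in a ratio at most $1/\rho$. So $t\mapsto y$ is quasisymmetric. Quasisymmetric maps are locally Hölder and are closed under composition and inversion. Their Beurling–Ahlfors extensions to a half-plane are quasiconformal [11] and commute with our reflections.

**Lemma 1.** On a vertical side of a $k$-strip, adjacent dyadic intervals of $2^j$ blocks ($j\le k$) have $\eta$-lengths in a ratio at most $e^{8/A_j}$. The map $t\mapsto\eta$ is quasisymmetric with an absolute constant.

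*Proof.* Let $\Phi$ map the flat chart of the $j$-strip along that side into the flat chart of the $k$-strip. By Schwarz reflection, $\Phi$ is univalent on an infinite strip of half-width $A_j$ around the side. Koebe's estimate gives $|\Phi''/\Phi'|\le4/A_j$ on the side, where both intervals have length 1. The case $j=0$ also covers intervals shorter than a block. ∎

For a continuous function $g$ on such a side, put

$$[g]^2=\sum_{I\text{ dyadic},\ |I|\le1}(\operatorname{osc}_I g)^2+\sum_{|I|=1}\max_I g^2 .$$

**Lemma 2.** The function $g$ has an extension $G$ to the strip that vanishes on the opposite side and satisfies $\mathcal E(G)\le C[g]^2$. If $g$ vanishes at both ends, $G$ can be taken to vanish on the top and bottom.

*Proof.* At the point $(x,t)$ of a half-plane, take the mean of $g$ over $[t-x,t+x]$, and cut off at a small fixed $x$. The gradient of the mean is at most $Cx^{-1}\operatorname{osc}_{[t-x,t+x]}g$, which gives the energy bound. Transport this function by the Beurling–Ahlfors extension of $t\mapsto\eta$. For the last claim, continue $g$ by odd reflection. ∎

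## 3 - Results

**Theorem 1 (crossing exponent).** For every $\rho\in[\rho_0,1)$ and all large $n$,

$$\ell^{-C(1-\rho)^2}\le R^b(\tfrac12)=1-R^e(\tfrac12)\le\ell^{-c(1-\rho)^2}.$$

Thus the crossing exponent $-\ln R^b(\frac12)/\ln\ell$, taken as a lower or an upper limit, is positive for every $\rho<1$ and tends to 0 as $\rho\to1$. It takes infinitely many values.

**Theorem 2 (threshold).** Both $R^e(p)$ and $R^b(p)$ tend to 0 for $p<\frac12$ and to 1 for $p>\frac12$. For large $n$,

$$c\,\ell^{-1}\le p^b-\tfrac12=\tfrac12-p^e\le\ell^{-c}.$$

The next result concerns the occupied area, which is the density used in the histograms of [2].

**Theorem 3 (occupied area).** Take the copied or alternating placement with the original adjacency rule, or the folded model above. Let $P_n$ be the open area at $\tau^e$ or at $\tau^b$, and put $\sigma_n=(a^2+b^2)^n$. For every $p_c\in(0,1)$,

$$\liminf_{n\to\infty}\ \sigma_n^{-1}\,\mathbb E|P_n-p_c|>0 .$$

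Consequently, if $\mathbb E|P_n-p_c|=\ell^{-1/\nu+o(1)}$, then

$$\nu\ge\frac{\ln2}{\ln\left[(1+\rho)^2/(1+\rho^2)\right]}.$$

This exceeds $4/3$ for $\rho\le0.39$ and diverges as $\rho\to0$.

### 3-1 The aspect ratio

**Proposition 3.** We have $c\varepsilon^2\le A_k-A_{k-1}\le C$ and $\limsup_k(A_k-A_{k-1})\le C\varepsilon^2$.

*Proof.* Write $A=A_{k-1}$. Scale the flat charts of the two halves of $Q_k$ to height 1 and width $A/2$, and put them side by side. Then $\xi\in[0,A]$ is continuous across the seam, and $\mathcal E(\xi)=A$. Call the two flat heights $\eta_-$ and $\eta_+$.

*Lower bound.* By (2) and Lemma 2, there is a function $G$ equal to $y$ on the seam and to 0 on the outer sides, with $\mathcal E(G)\le C$. Its energy product with $\xi$ is

$$J=\int y\,d\eta_--\int y\,d\eta_+ .$$

A point of height $z$ on the right side of $Q_{k-1}$ appears twice on the left of the seam, at $y=az$ and at $y=1-bz$. Hence $\int y\,d\eta_-=(1-\varepsilon m_-)/2$, where $m_-$ is the mean of $z$ with respect to flat height. Likewise $\int y\,d\eta_+=(1+\varepsilon m_+)/2$. We have $z\ge a$ on the upper half of the rows, so Lemma 1 gives $m_\pm\ge c$. Thus $|J|\ge c\varepsilon$.

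Minimizing the energy of $\xi+\lambda G$ over $\lambda$ gives $A^2/A_k\le A-J^2/\mathcal E(G)$. Therefore $A_k\ge A+c\varepsilon^2$.

*Upper bound.* Extend $y-\eta_\pm$ from the seam to functions $G_\pm$ that vanish on the other three sides of each half. The functions $\eta_\pm+G_\pm$ agree on the seam and rise from 0 to 1. The cross terms in their energy vanish, so

$$A_k\le A+C\sum_\pm\left([y-t]^2+[\eta_\pm-t]^2\right),$$

where $t$ is the row coordinate on the corresponding side.

Induction on the number of cuts gives $\sup|y-t|\le\varepsilon/(2a)$. Applying this inside a dyadic interval $I$ gives

$$\operatorname{osc}_I(y-t)\le\big||y(I)|-|I|\big|+\frac{\varepsilon}{a}|y(I)|.$$

By (2), the squares of the first term sum to at most $\sum_j\big((a^2+b^2)^j-2^{-j}\big)=\varepsilon^2/(2ab)$. Hence $[y-t]^2\le C\varepsilon^2$.

By Lemma 1, the intervals of length $2^{-j}$ contribute at most $C\theta^j$ to $[\eta_\pm-t]^2$, so this quantity is bounded. The lower bound shows that $A_j\to\infty$. Lemma 1 then gives $\eta_\pm\to t$ uniformly as $k\to\infty$, and so $[\eta_\pm-t]\to0$. ∎

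### 3-2 The neighborhood of a seam

On each half of a $k$-strip, scaled as above, the map $\eta_\pm\mapsto y$ is quasisymmetric. The two Beurling–Ahlfors extensions form a quasiconformal *seam chart* $(x,y)$, with the seam at $x=0$. The extension formula and the Hölder bound give two facts:

- the chart contains the band $|x|\le dA_k$;
- points at flat distance at most $\delta A_k$ from the seam, with $\delta\le1$, have $|x|\le C\delta^cA_k$.

In this chart $\mathcal E$ is uniformly elliptic.

Call $F$ *harmonic* on a strip if it minimizes $\mathcal E$ for its values on the two vertical sides. Let $B$ be a square centred on the seam, of half-side $W\le dA_k/2$. Meyers' theorem [12] bounds the $L^q$ mean of $\nabla F$ on $B$, for some $q>2$, by $C$ times its $L^2$ mean on $2B$. The inequalities of Hölder and Morrey then give

$$\mathcal E(F;B\cap\{|x|\le\delta W\})+(\operatorname{osc}_XF)^2\le C\delta^c\,\mathcal E(F;2B) \tag{3}$$

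for every $X\subset B$ of diameter at most $\delta W$. This applies to both coordinates of $Z_n$, with odd reflection for the second. The energy of either coordinate in a set is the area of its image.

Let $\mathcal N_k$ be the union, over all $k$-strips, of the collars $|x|\le db^k/4$. For harmonic $F$, (3) gives

$$\mathcal E(F;\mathcal N_k)\le C\theta^k\mathcal E(F). \tag{4}$$

From now until Section 3-6, areas, diameters and discs in $Q_n$ are measured through $Z_n$.

**Lemma 4.**

(a) A $j$-strip has area at most $Cn\theta^{n-j}$.

(b) Every block has diameter at most $C\theta^n$.

(c) For small enough $\gamma$, every disc of radius $w\ge2^{-\gamma n}$ meets $\mathcal N_k$ in area at most $C\theta^kw^2$.

*Proof.* (a) Let $S$ be a $k$-strip with $k\ge2$. In the proof of Lemma 1 take $j=k-2$. Then $|\Phi'|\ge c$ on the side. By Koebe's quarter theorem, each outer quarter of $S$ contains a flat band of width $cA_k$ along its side. This has two consequences.

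First, a middle quarter of $S$ has at most a fraction $1-c$ of the area of $S$. Indeed, in the flat chart of $S$ the integral $\int|Z_n'|^2d\eta$ is convex in $\xi$, so the two bands carry a fixed fraction of the area.

Second, a $j$-strip along a side of $S$ lies within flat distance $C\theta^{k-j}A_k$ of that side. To see this, let $\xi_i$ be the flat distance to that side in the $i$-strip along it, and let $M_i$ be the maximum of $\xi_k$ on that strip. The maximum principle gives $\xi_k\le M_i\xi_i/A_i$. The band on the far side then gives $M_{i-1}\le(1-c)M_i$ for $i\ge2$.

Apply the second fact to the halves of $S$, and use (3) with $W=dA_k/2$, averaged over vertical positions. A $j$-strip bordering the seam of $S$ then has at most a fraction $C\theta^{k-j}$ of the area of $S$.

Now describe a $j$-strip by its $n-j$ left or right choices, and split this word into maximal runs of equal letters. An initial run of length $m$ leaves area at most $C\theta^mA_n$. A later run of length $m$, together with the letter before it, multiplies the area by at most $\min(1-c,C\theta^m)\le\theta_1^m$, for some $\theta_1<1$. Use the odd-numbered or the even-numbered runs, whichever are longer in total. Since $A_n\le Cn$, this proves (a).

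(b) A block side on the seam of a $k$-strip has $y$-length at most $b^k$. By (3) and (a), its squared diameter is at most $C\theta^k\cdot n\theta^{n-k}$. Sides on the vertical boundary of $Q_n$ are exponentially small by Lemma 1.

By Cauchy–Schwarz, each block contains a horizontal crossing segment whose length is at most the square root of its area. Such segments in the blocks just above and below a given block, together with vertical sides, enclose it in an exponentially small curve. At the top or bottom of $Q_n$, use the boundary instead.

(c) Let $k\le n/2$, and cover each collar by squares $B$ with $W=d/4$. The squares $2B$ have bounded overlap. By (3) and (a), their diameters are at most $Cw$ if $\gamma$ is small. Sum (3) over those that meet the disc.

For $k>n/2$, (4) bounds the whole area of $\mathcal N_k$ by $Cn\theta^k\le C\theta^{k/2}w^2$. ∎

### 3-3 From the surface to the graph

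For a function $u$ on blocks, let $E(u)$ be the sum of its squared differences over edges. A block beside a seam can have exponentially many neighbors, so sampling a function of small energy need not give small $E$. We correct the sampled function one level at a time.

**Proposition 5.** Let $F$ be defined on a $k$-strip, $k\ge1$.

(i) There is a function $u$, equal on the two extreme columns to the means of $F$ over their outer block sides, with $E(u)\le C\mathcal E(F)$.

(ii) If $F$ is continuous and oscillates by at most $\omega$ on each block, there is a function $u$ with $|u-F|\le k\omega$ and

$$E(u)^{1/2}\le C\mathcal E(F)^{1/2}+C\sum_{j=2}^kj^2\,\mathcal E(F;\mathcal N_j)^{1/2}.$$

*Proof.* Let $K_k$ be the best constant in (i) over all $k$-strips. Each column belongs to a 1-strip. Let $u_1$ be the mean of $F$ over the block side that lies on the boundary of this 1-strip. The trace Poincaré inequality bounds the energy of $u_1$ inside 1-strips by $C\mathcal E(F)$. In particular $K_1\le C$.

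At stage $j=2,\dots,k$ we add the edges across the seams of the $j$-strips. The correction made at this stage will vanish on the extreme columns of those strips. Thus the columns beside a seam still carry the values $u_1$ when its turn comes.

Call a block beside the seam a *leaf* if it has only one neighbor across the seam, its *parent*. Its side is contained in the side of the parent. By planarity, the leaves of a parent are consecutive, and each block has at most two non-leaf neighbors across the seam. Put

$$g(v)=u_1(\text{parent of }v)-u_1(v)\ \text{ on leaves},\qquad g=0\ \text{ otherwise}.$$

For an interval $I$ of the seam with $y$-length $|I|\le2b^j$, let $B_I=\{|x|\le d|I|/8\}\times I\subset\mathcal N_j$. Block sides have $y$-length at least $a^j$. Comparing means on $O(j)$ nested intervals gives

$$|u_1(v)-u_1(v')|^2\le Cj^2\mathcal E(F;B_I) \tag{5}$$

whenever the sides of $v$ and $v'$ lie in $I$.

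After $g$ is added, edges from leaves to parents cost nothing. For each remaining edge across the seam, take $I$ in (5) to be the union of the two sides. These intervals have bounded overlap, so these edges cost at most $Cj^2\mathcal E(F;\mathcal N_j)$ in total.

Next we extend $g$ into each half. Let $\hat g$ be continuous and linear on each half of a block side. At a junction it takes the average of the two neighboring values of $g$. Its midpoint values are chosen so that its block means equal $g$.

For a dyadic interval $I$ of whole blocks, let $I^+$ be $I$ with one more block at each end. Then $\operatorname{osc}_I\hat g\le C\operatorname{osc}_{I^+}g$. Intervals shorter than a block add only a geometric series. At each of the $j$ remaining dyadic levels there are two cases.

- $I^+$ consists of leaves of one parent. Then (5) bounds $(\operatorname{osc}_{I^+}g)^2$ by $Cj^2\mathcal E(F;B_{I^+})$, and these boxes have bounded overlap.
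- Otherwise, use $\operatorname{osc}g\le2\max|g|$ and apply (5) to the side of the parent concerned. A parent occurs for at most six such intervals, since $I^+$ must contain an end of its run of leaves.

The second estimate also bounds the maxima in $[\hat g]^2$. Summing over all seams of level $j$ gives

$$\sum[\hat g]^2\le Cj^3\mathcal E(F;\mathcal N_j).$$

By Lemma 2 and the definition of $K_{j-1}$, the function $g$ extends to the blocks of each half, with value 0 on the far column and energy at most $CK_{j-1}[\hat g]^2$. Truncate this extension at $\pm\max|g|$ and add it. After all stages, the triangle inequality gives

$$E(u)^{1/2}\le C\mathcal E(F)^{1/2}+C\sum_{j=2}^kj^2(1+K_{j-1})^{1/2}\mathcal E(F;\mathcal N_j)^{1/2}. \tag{6}$$

For (i) we may replace $F$ by the harmonic function with the same side values. Then (4) and (6) give

$$K_k^{1/2}\le C+C\sum_{j=2}^kj^2\theta^{j/2}(1+K_{j-1})^{1/2}.$$

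The discrete Gronwall lemma yields $\sup_kK_k\le C$. Part (ii) now follows from (6), since $|g|\le\omega$ at every stage. ∎

**Corollary 6.** Fix an integer $m\ge1$. For small $\gamma$, large $n$, and any disc of radius $w\ge2^{-\gamma n}$, there is a function $u$ with $E(u)\le C/m$ that equals 1 on blocks meeting the disc. It equals 0 on blocks not contained in the concentric disc of radius $2^mw$.

*Proof.* Let $F$ decrease from 1 to 0, linearly in the logarithm of the radius, between $w$ and $2^mw$. Then $\mathcal E(F)\le C/m$. Lemma 4(c), applied to each of the $m$ dyadic annuli, gives $\mathcal E(F;\mathcal N_j)\le C\theta^j/m$. Apply Proposition 5(ii). By Lemma 4(b), $n\omega\to0$. Finally replace $u$ by $3u-1$ truncated to $[0,1]$. ∎

### 3-4 The crossing exponent

We recall two results of [6, Section 2]. Color the vertices of a finite simple triangulation of the sphere by independent fair coins. The dual edges that separate colors form disjoint loops.

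A *label* $\lambda=(\Gamma,\mathcal C)$ consists of a loop $\Gamma$ and a component $\mathcal C$ of the dual graph with all points of $\Gamma$ removed. Number the sides of each triangle $T$ by $j=0,1,2$ in positive order. Side $j$ is *tagged* by $\lambda$ if $\Gamma$ passes through $T$ and the unused dual edge crosses side $j$ and lies in $\mathcal C$. Put $W_T(\lambda)=e^{2\pi ij/3}$ in that case, and $W_T(\lambda)=0$ if no side is tagged. Then:

- $\mathbb E\sum_\lambda W_T(\lambda)\overline{W_{T'}(\lambda)}$ equals $3/4$ if $T=T'$, and 0 otherwise.
- If $\mathcal C$ contains a dual vertex, the tagged sides form a simple monochromatic cycle, with their triangles all on one side of it.

Suppose that real numbers $f_{Tj}$ sum to zero in each triangle, and let $V_\lambda$ be their sum over the sides tagged by $\lambda$. Write $f_{Tj}=2\operatorname{Re}(q_Te^{2\pi ij/3})$. The first result gives

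$$\mathbb E\sum_\lambda V_\lambda^2\le3\sum_T|q_T|^2=\tfrac12\sum_{T,j}f_{Tj}^2. \tag{7}$$

A bound of the following kind appears in [7]. We include a proof.

**Lemma 7.** Let $X,Y$ be disjoint boundary arcs of a triangulated disc, and let $u=0$ on $X$ and $u=1$ on $Y$. At $p=\frac12$, an open path joins $X$ to $Y$ with probability at most $20E(u)$.

*Proof.* Add vertices $v_X,v_Y$ joined to $X,Y$ respectively, and vertices $v_1,v_2$ joined to the two remaining closed boundary arcs. Add the cycle $v_Xv_1v_Yv_2$ and the edge $v_Xv_Y$. This triangulates the sphere. Put $u(v_X)=0$ and $u(v_Y)=1$.

Let $f_{Tj}$ be the oriented increment of $u$, with two exceptions. On the edge $v_Xv_Y$ it is 0. In a triangle containing $v_1$ or $v_2$, the two sides at that vertex get equal values that make the sum zero. Then $\sum f_{Tj}^2\le\frac52E(u)$.

With probability $1/16$, the vertices $v_X,v_Y$ are open and $v_1,v_2$ are closed. Suppose that there is also an open crossing. The loop through the triangle $v_Xv_Yv_1$ then misses the triangle $v_Xv_Yv_2$. The label that tags $v_Xv_Y$ from the first triangle therefore gives an open cycle through this edge, and $V_\lambda=\pm1$. Now apply (7). ∎

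Consider a rectangle in $[0,A_n]\times[0,1]$ of width $w\ge2^{-\gamma n/2}$ and length $w'\ge w$. By Lemma 4(b), the blocks along its sides, with loops erased, bound a triangulated disc whose four arcs lie within $o(w)$ of those sides. Crossings of the rectangle refer to this disc.

Divide one long arc into at most $Cw'/w$ arcs, each inside a disc of radius $2^{-m-1}w$. Fix $m$ so large that Corollary 6 gives $20E(u)\le\frac12$. By Lemma 7, each small arc fails to connect to the opposite side with probability at least $\frac12$. Harris' inequality gives, for either color and large $n$,

$$\mathbb P_{1/2}(\text{no crossing of that color in the short direction})\ge2^{-Cw'/w}. \tag{8}$$

**Proof of Theorem 1.** Apply (8) to the whole rectangle. By duality and Proposition 3, for large $n$,

$$h(\tfrac12)\ge2^{-CA_n}\ge2^{-C\varepsilon^2n}.$$

For the upper bound, let $K$ be the constant in Proposition 5(i). Choose $m$ with

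$$2^m\le A_{\lceil n/2\rceil}/(40K)<2^{m+1}.$$

For large $n$ we have $0\le m\le n/2$ and $2^m\ge c\varepsilon^2n$. On an $(n-m)$-strip, the function $\xi/A_{n-m}$ has energy $2^m/A_{n-m}\le1/(40K)$. By Proposition 5(i) and Lemma 7, this strip is crossed horizontally with probability at most $\frac12$.

The $2^m$ strips are independent, so

$$h(\tfrac12)\le2^{-c\varepsilon^2n}.$$

Finally, (1) and Harris' inequality give $h(1-h)\le R^b\le h$ at $p=\frac12$. Since $\varepsilon=(1-\rho)/(1+\rho)$, the theorem follows. ∎

### 3-5 The threshold and the exponent ν

**Proof of Theorem 2.** A path across a square annulus with radii $w$ and $2w$ crosses one of four rectangles in the short direction. We may take these of size $5w\times w/2$, truncated at the boundary of the sample. By (8) and Harris' inequality, with probability at least $c$ no closed path crosses the annulus.

There are $cn$ such independent trials at radii between $2^{-\gamma n/2}$ and $2^{-\gamma n/4}$. Hence, for $p\ge\frac12$, the closed cluster of a block reaches distance $2^{-\gamma n/4}$ with probability at most $2^{-cn}$.

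To decide whether there is a closed vertical crossing, choose a uniformly random horizontal line in the flat chart. Inspect the blocks on it, their closed clusters, and the neighbors of those clusters. The same annuli show that each block is inspected with probability at most $2^{-cn}$. A random vertical line serves for horizontal crossings.

If an algorithm decides an increasing event of probability $f(p)$ and inspects each site with probability at most $\delta$, then $f(1-f)\le\delta f'$. This is the O'Donnell–Saks–Schramm–Servedio inequality combined with Russo's formula, used as in [13]. For $f=h$ and $f=v$ we obtain

$$f'\ge2^{cn}f(1-f)\quad\text{on }[\tfrac12,1).$$

Since $f(\frac12)\ge2^{-Cn}$, integration gives

$$1-f(p)\le2^{Cn}\exp\!\left[-2^{cn}(p-\tfrac12)\right].$$

Together with (1), this identifies the threshold. It also gives $p^b=\int_0^1(1-R^b)\,dp\le\frac12+Cn2^{-cn}$.

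For the lower bound we argue as in [14]. We have

$$p^b-p^e=\int_0^1(R^e-R^b)\,dp\ge\int_0^1|v-h|\,dp .$$

At $p=\frac12$ the last integrand tends to 1. By Cauchy–Schwarz, $h'$ and $v'$ are at most $\ell/\sqrt{p(1-p)}$. The integral is therefore at least $c/\ell$, and (1) completes the proof. ∎

### 3-6 The occupied area

**Proof of Theorem 3.** Let $\alpha_v$ be the Euclidean area of block $v$, and put $P(p)=\sum_v\alpha_v\mathbf 1\{U_v\le p\}$. For every placement,

$$\sum_v\alpha_v^2=\sigma_n^2,\qquad\max_v\alpha_v=b^{2n}=o(\sigma_n).$$

We use the limit theorem for weighted empirical processes [15]. If $\max|\beta_v|=o(\|\beta\|_2)$, then $\|\beta\|_2^{-1}\sum_v\beta_v(\mathbf 1\{U_v\le p\}-p)$ converges weakly, as a process in $p$, to a Brownian bridge. In particular $\sup_p|P(p)-p|\to0$ in probability.

In the copied and alternating placements, a half-turn of the adjacency graph is an automorphism $\pi$. It exchanges the two halves made by the first cut and preserves both crossing events. Define $\tilde P$ like $P$, with weights $\alpha_{\pi v}$. For $\tau=\tau^e$ or $\tau^b$, the variables $P(\tau)$ and $\tilde P(\tau)$ have the same law.

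Put $\beta_v=\alpha_v-\alpha_{\pi v}$, so that $\sum\beta_v=0$. The norms of $\alpha$ on the two halves are in the ratio $a:b$, so $\|\beta\|_2\ge\varepsilon\sigma_n$. Thus $(P-\tilde P)/\|\beta\|_2$ converges to a Brownian bridge.

Suppose that $\mathbb E|P(\tau)-p_c|=o(\sigma_n)$ along a subsequence. Then $\tau\to p_c$ and $(P(\tau)-\tilde P(\tau))/\|\beta\|_2\to0$ in probability. But this ratio converges in law to the value of the bridge at $p_c$, which has positive variance. This is a contradiction.

In the folded model, Theorem 2 gives $P_n\to\frac12$, so only $p_c=\frac12$ needs attention. By Theorem 1, $P(\tau^e)\le P(\frac12)\le P(\tau^b)$ with probability tending to 1. The claim follows because $(P(\frac12)-\frac12)/\sigma_n$ has a nondegenerate centred Gaussian limit. ∎

## 4 - Final remarks

Theorem 1 establishes, for the folded self-dual model, the phenomenon proposed in [1]. Arbitrarily weak staggering produces an anisotropy that grows with the scale. It separates the two crossing criteria and gives a critical exponent that varies with $\rho$. By Theorem 2, the mean thresholds nevertheless share one shift exponent, between 1 and $C$ in units of $\ell$.

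Three questions remain open here.

1. Theorems 1 and 2 use the folding and the corner rule. Only Theorem 3 covers the original adjacency.
2. We bound the lower and upper limits that define the crossing and shift exponents, but do not show that they coincide.
3. We do not decide whether the shift exponent of the mean threshold differs from $4/3$ in units of $\ell$.
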